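\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathcal T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\fin}{\begin{flushright}$\blacksquare$\end{flushright}}

\title{\large\textbf{THE BENEDICKS--NAZAROV UNCERTAINTY PRINCIPLE FOR LEVEL SETS OF QUADRATIC FORMS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the preimages of two arbitrary sets of finite measure under two nondegenerate quadratic forms are a strongly annihilating pair for the Fourier transform, with a constant that depends on the sets only through the product of their measures.
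\end{abstract}

\section{Introduction}

Let $E,F\subset\R^d$ be measurable sets, and let $\widehat f$ be the unitary Fourier transform of $f$. The pair $(E,F)$ is called strongly annihilating if there is $K<\infty$ such that
\begin{align}\label{SA}
\|f\|_{L^2}\leq K\big(\|f\|_{L^2(\R^d\setminus E)}+\|\widehat f\|_{L^2(\R^d\setminus F)}\big)\quad\mbox{for every }f\in L^2(\R^d).
\end{align}
When $F$ is a ball, these pairs were characterized by Logvinenko--Sereda \cite{LS} (see also \cite{K1}). When $E$ and $F$ have finite measure, \eqref{SA} is the theorem of Amrein--Berthier \cite{AB} and Benedicks \cite{Be}. In that case Nazarov \cite{N} for $d=1$, and Jaming \cite{J} for every $d$, showed that one can take $K=Ce^{C|E||F|}$. The book \cite{HJ} gives an account of the classical theory.

Much less is known when both sets have infinite measure. The basic examples are neighbourhoods of quadratic cones, which Shubin--Vakilian--Wolff \cite{SVW} met in their work on the Anderson--Bernoulli model. Their theorem on thin sets gives the following.

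\begin{theorem}[Shubin--Vakilian--Wolff]
Let $Q,Q'$ be nondegenerate real quadratic forms on $\R^d$. There is $c>0$ such that the pair $(\{|Q|\leq a\},\{|Q'|\leq b\})$ is strongly annihilating whenever $ab<c$.
\end{theorem}

Whether the smallness of $ab$ is needed is discussed by Bonami--Demange \cite{BD} and Demange \cite{D}, and we know of no published answer. The classical arguments do not apply. If $Q$ is indefinite, then $\{Q\in S\}$ has infinite measure as soon as $|S|>0$, and the product of the two projections need not be compact. Moreover the statement fails for distributions, as $\delta(x_1)$ shows when $Q=x_1x_2$ and $Q'=\xi_1\xi_2$.

We remove the smallness hypothesis, and we replace the two intervals by arbitrary sets of finite measure, which may be unbounded and may have structure at every scale. This gives the analogue of the theorems of Benedicks and Nazarov in which position and momentum are replaced by quadratic functions of them.

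\begin{theorem}\label{MT}
Let $Q,Q'$ be nondegenerate real quadratic forms on $\R^d$. There are constants $C$ and $N$ such that
\begin{align*}
\|f\|_{L^2}\leq \exp\big(C(1+|S||\Sigma|)^N\big)\Big(\|f\|_{L^2(\{Q\notin S\})}+\|\widehat f\|_{L^2(\{Q'\notin\Sigma\})}\Big)
\end{align*}
for all measurable $S,\Sigma\subset\R$ of finite measure and all $f\in L^2(\R^d)$.
\end{theorem}

No relation between $Q$ and $Q'$ is assumed. Necessarily $N\geq\frac12$, see Remark \ref{gauss}. We do not determine the best $N$, and we do not treat degenerate forms.

The method has two further consequences. If one gives up the uniform constant, then $S$ and $\Sigma$ may have infinite measure.

\begin{theorem}\label{TI}
Let $Q,Q'$ be nondegenerate real quadratic forms on $\R^d$. If $|S\cap[a,a+1]|$ and $|\Sigma\cap[a,a+1]|$ tend to $0$ as $|a|\to\infty$, then $(\{Q\in S\},\{Q'\in\Sigma\})$ is strongly annihilating.
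\end{theorem}

For a nonconstant homogeneous polynomial $P$, let $\mu(P)$ be the least $\mu$ such that at every $x\in\R^d\setminus\{0\}$ some derivative $\partial^\alpha P(x)$ with $1\leq|\alpha|\leq\mu$ is nonzero.

\begin{theorem}\label{HD}
Let $P,P'$ be real homogeneous polynomials of degrees $m,m'\geq2$ with
\begin{align}\label{sub}
\sigma:=1-\frac{\mu(P)}{m}-\frac{\mu(P')}{m'}>0.
\end{align}
Then Theorem \ref{MT} holds for $P,P'$, with $|S|^{1/m}|\Sigma|^{1/m'}$ in place of $|S||\Sigma|$.
\end{theorem}

Two nondegenerate quadratic forms lie on the borderline $\sigma=0$, where compactness can fail. Together, Theorems \ref{MT} and \ref{HD} cover all pairs of forms of degree at least two whose gradients vanish only at the origin.

Amrein and Berthier reached a contradiction by adding up translates of a function with the two prescribed supports. Ghobber--Jaming \cite{GJ} used dilates in the same way for the Fourier--Bessel transform. Both arguments end with a dimension count, which is not available here, and neither gives a constant depending only on the measures.

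We also use dilates, but we replace the dimension count by a property that we call tightness. Let $H$ be the generator of the dilations, and let $|S|,|\Sigma|\leq\lambda$. Tightness says that a function concentrated on our two sets has most of its $H$-spectrum in an interval of length $\lambda^{O(1)}$. It holds because $x\cdot\xi$ is a linear combination of iterated Poisson brackets of $Q(x)$ and $Q'(\xi)$.

We apply tightness twice, to differences of high order of dilates of $f$. The first time, the supports grow with the order, and we only learn that $f$ is very close to being band-limited along rays, with a large bandwidth. This is enough to replace $S$ and $\Sigma$ by unions of short intervals of comparable measure, and such sets are stable under small dilations. So the second time the supports do not grow, and the bandwidth no longer depends on the accuracy. The Remez inequality then shows that $f$ cannot be too small outside $\{Q\in S\}$.

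\section{Notation}

The symbol $\|\cdot\|$ is the norm of $L^2(\R^d)$ or the operator norm on it, $\chi_E$ is the indicator function of $E$, and $D=-i\nabla$.

$P,P'$ are real homogeneous polynomials of degrees $m,m'\geq2$. We call them $Q,Q'$ when they are nondegenerate quadratic forms. The constants $C,c$, and those implicit in $\lesssim$ and $\sim$, depend only on $d$, $P$ and $P'$.

We write $X=P(x)$ and $Y=P'(D)$. Thus $g(X)$ is multiplication by $g\circ P$, and $g(Y)$ is the Fourier multiplier with symbol $g\circ P'$. The tail of $f$ is the seminorm
$$\T_{S,\Sigma}(f):=\|\chi_{\R\setminus S}(X)f\|+\|\chi_{\R\setminus\Sigma}(Y)f\|.$$

The dilations are $U_sf(x)=e^{ds/2}f(e^sx)$, so that $U_s=e^{isH}$ with $H=\frac12(x\cdot D+D\cdot x)$. We let $\Pi_\Lambda$ be the spectral projection of $H$ onto $\{\tau:|\tau|>\Lambda\}$. As $\widehat{U_sf}=U_{-s}\widehat f$, we have $\|\Pi_\Lambda\widehat f\|=\|\Pi_\Lambda f\|$ and
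\begin{align}\label{cov}
\T_{e^{-ms}S,\,e^{m's}\Sigma}(U_sf)=\T_{S,\Sigma}(f).
\end{align}

A set $S\subset\R$ is $(\varepsilon,\rho)$-thin if $|S\cap I|\leq\varepsilon\rho$ for every interval $I$ of length $\rho$.

Fix a smooth radial $\phi_0$ on $\R^d$ with $\chi_{\{|x|\leq1\}}\leq\phi_0\leq\chi_{\{|x|\leq2\}}$. Put $\phi_{-1}=0$, and for $j\geq0$ put $\phi_j=\phi_0(2^{-j}\cdot)$ and $\psi_j=\phi_j-\phi_{j-1}$.

Fix a Schwartz function $\theta\geq0$ on $\R$ with $\int\theta=1$ and $\supp\widehat\theta\subset(-1,1)$. By Poisson summation, $\sum_{a\in\Z}\theta(\cdot-a)=1$.

We use the Remez inequality in the form of Brudnyi--Ganzburg \cite{BG}: if $p$ is a polynomial of degree at most $k$ on $\R^n$, $B$ is a convex body and $G\subset B$ has positive measure, then
\begin{align}\label{remez}
\sup_B|p|\leq\big(4n|B|/|G|\big)^k\sup_G|p|.
\end{align}
Finally, for a real polynomial $p$ of bounded degree and a ball $B$ with centre $x$ and radius $r$, equivalence of norms gives
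\begin{align}\label{osc}
\osc_Bp:=\sup_Bp-\inf_Bp\sim\sum_{|\alpha|\geq1}|\partial^\alpha p(x)|\,r^{|\alpha|}.
\end{align}

\section{Tightness}

This section contains all that we use about $P$ and $P'$ beyond their homogeneity.

\begin{definition}
Let $\Lambda\geq1$. The pair $(S,\Sigma)$ is $\Lambda$-tight if, for every $w\in L^2(\R^d)$,
$$\max\big\{\|\Pi_\Lambda w\|,\ \|\chi_{[-1/\Lambda,1/\Lambda]}(X)w\|\big\}\leq\tfrac12\|w\|+2\,\T_{S,\Sigma}(w).$$
\end{definition}

A $\Lambda$-tight pair is also $\Lambda'$-tight for every $\Lambda'\geq\Lambda$. The first three propositions concern nondegenerate quadratic forms. The first is essentially contained in \cite{SVW}, and we prove it with their decomposition.

\begin{proposition}\label{Pthin}
If $S$ is $(\varepsilon,\rho)$-thin and $\Sigma$ is $(\varepsilon,1/\rho)$-thin for some $\rho>0$, then
$$\|\chi_S(X)\chi_\Sigma(Y)\|\lesssim\varepsilon^{1/4}.$$
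\end{proposition}

\begin{proposition}\label{Psm}
There is $\gamma>0$ such that, for all $a,b\in\R$ and $\Lambda\geq1$,
$$\|\Pi_\Lambda\,\theta(X-a)\,\theta(Y-b)\|\lesssim\Lambda^{-\gamma}.$$
\end{proposition}

\begin{proposition}\label{Pq}
There are $\varepsilon_0\in(0,1)$, $C$ and $N_1$ with the following property. Let $0<\rho\leq1$ and $M\geq1$. Suppose that $S$ and $\Sigma$ are $(\varepsilon_0,1/\rho)$-thin, and that each becomes $(\varepsilon_0,\rho)$-thin after the removal of at most $M$ unit intervals. Then $(S,\Sigma)$ is $C(M/\rho)^{N_1}$-tight.
\end{proposition}

\begin{proposition}\label{Pt}
Under the hypotheses of Theorem \ref{MT} or of Theorem \ref{HD}, there is $N_0\geq1$ such that, for all $\lambda\geq2$, every pair with $|S|,|\Sigma|\leq\lambda$ is $\lambda^{N_0}$-tight.
\end{proposition}

We need an elementary bound for the preimage of a set under a polynomial.

\begin{lemma}\label{dens}
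Let $p$ be a nonconstant real polynomial of degree at most $m$, where $m\geq2$. For every ball $B$ and every measurable $S\subset\R$,
$$|\{x\in B:\ p(x)\in S\}|\lesssim\big(|S|/\osc_Bp\big)^{1/m}|B|.$$
\end{lemma}

\textbf{Proof.}
We may assume that $B$ is the unit ball and $\osc_Bp=1$. Then $\sup_B|\partial_\nu p|\gtrsim1$ for some $\nu$. By \eqref{remez}, the subset of $B$ where $|\partial_\nu p|\leq\delta$ has measure $\lesssim\delta^{1/(m-1)}$. On a line parallel to the $\nu$-th axis, $p$ is constant or takes each value at most $m$ times. Hence the line meets $\{p\in S,\ |\partial_\nu p|>\delta\}$ in length at most $m|S|/\delta$. The total measure is $\lesssim\delta^{1/(m-1)}+|S|/\delta$, and we optimize in $\delta$.
\fin

\textbf{Proof of Proposition \ref{Pthin}.}

After conjugating by a dilation we can take $\rho=1$. Let $E=\{Q\in S\}$ and $F=\{Q'\in\Sigma\}$. If $B$ is a ball of radius $2^{-j}$ that meets $\supp\psi_j$, then $\osc_BQ\sim1$ by \eqref{osc}, because $|\nabla Q(x)|\sim|x|$. Thus $|S\cap Q(B)|\lesssim\varepsilon$, and Lemma \ref{dens} gives
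\begin{align}\label{thinE}
|E\cap B|\lesssim\varepsilon^{1/2}|B|.
\end{align}
The same holds for $F$. By telescoping,
$$\phi_J(x)\phi_J(D)=\sum_{j=0}^J\psi_j(x)\phi_j(D)+\sum_{j=0}^J\phi_{j-1}(x)\psi_j(D)=:L_1+L_2.$$
The kernel of $\chi_EL_1$ is bounded by
$$C\chi_E(x)\sum_j|\psi_j(x)|\,2^{jd}(1+2^j|x-y|)^{-d-2}.$$
Its integral in $y$ is $\lesssim1$. By \eqref{thinE}, its integral in $x$ is
$$\lesssim\varepsilon^{1/2}\sum_j\big(1+2^j\dist(y,\supp\psi_j)\big)^{-1}\lesssim\varepsilon^{1/2},$$
since the distance exceeds $1$ for all but $O(1)$ values of $j$. Schur's test gives $\|\chi_EL_1\|\lesssim\varepsilon^{1/4}$.

The adjoint of $L_2\chi_F(D)$ has the same form on the Fourier side, so it obeys the same bound. Therefore $\|\chi_E\,\phi_J(x)\phi_J(D)\,\chi_F(D)\|\lesssim\varepsilon^{1/4}$, and we let $J\to\infty$.
\fin

\textbf{Proof of Proposition \ref{Psm}.}

The idea that a long product of averages along generating one-parameter groups is smoothing is familiar from the work of Ricci--Stein \cite{RS}. To make the bound uniform in $a$ and $b$, we add two central variables.

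Consider the Lie algebra of triples $(q,\alpha,\beta)$, where $q$ is a real quadratic form in $(x,\xi)$ and $\alpha,\beta\in\R$, with bracket
$$[(p,\alpha,\beta),(q,\alpha',\beta')]=(\{p,q\},0,0),\qquad\{p,q\}=\nabla_\xi p\cdot\nabla_xq-\nabla_xp\cdot\nabla_\xi q.$$
Let $\mathfrak h$ be the subalgebra generated by $Z_1=(Q(x),1,0)$ and $Z_2=(Q'(\xi),0,1)$. We claim that
\begin{align}\label{euler}
Z_0:=(x\cdot\xi,0,0)\in\mathfrak h.
\end{align}
Write $Q=\frac12x\cdot Gx$ and $Q'=\frac12\xi\cdot G'\xi$ with $G,G'$ symmetric, and let $\Gamma=G'G$. The matrices $G\Gamma^k$ are symmetric. With $q_k=\frac12x\cdot G\Gamma^kx$ and $h_k=\xi\cdot\Gamma^kx$ we have $q_0=Q$ and
$$\{Q',q_k\}=h_{k+1},\qquad\{h_1,q_k\}=2q_{k+1}.$$
So $(h_k,0,0)\in\mathfrak h$ for every $k\geq1$. As $\Gamma$ is invertible, the Cayley--Hamilton theorem writes the identity as a linear combination of $\Gamma,\dots,\Gamma^d$. This proves \eqref{euler}.

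For $\nu\geq3$ put $Z_\nu=Z_{\nu-2}$. For $t\in\R^L$ and $1\leq\nu\leq L$ let
$$v_\nu(t)=e^{t_1\ad Z_1}\cdots e^{t_{\nu-1}\ad Z_{\nu-1}}Z_\nu\in\mathfrak h.$$
These are polynomials in $t$, since $\ad Z_1$ and $\ad Z_2$ are nilpotent.

We show that they span $\mathfrak h$ for some $L$ and $t$. Let $\mathcal G$ be the group generated by the maps $e^{s\ad Z_1}$ and $e^{s\ad Z_2}$. The span of $\mathcal GZ_1\cup\mathcal GZ_2$ contains $Z_1,Z_2$ and is invariant under $\ad Z_1$ and $\ad Z_2$, so it equals $\mathfrak h$. Every element of $\mathcal GZ_1\cup\mathcal GZ_2$ can be made to appear as a later $v_\nu$ by appending coordinates, some of them zero, to a given $t$. Appending coordinates does not change the earlier vectors. So the span can be enlarged until it is $\mathfrak h$.

Fix such an $L$, of the form $L=2k+1$ with $k\geq1$. By Cramer's rule there are polynomials $\Delta\not\equiv0$ and $W_\nu$ on $\R^L$ such that
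\begin{align}\label{cramer}
\sum_{\nu=1}^LW_\nu(t)\,v_\nu(t)=\Delta(t)\,Z_0.
\end{align}
Nothing so far depends on $a$ or $b$.

Now let $\op(q,\alpha,\beta)=q^w-\alpha a-\beta b$, where $q^w$ is the Weyl quantization. Then $\op Z_1=X-a$, $\op Z_2=Y-b$ and $\op Z_0=H$. The groups $e^{isX}$ and $e^{isY}$ act smoothly on the Schwartz space, and there
$$e^{isX}De^{-isX}=D-sGx,\qquad e^{isY}xe^{-isY}=x+sG'D.$$
Hence $e^{is\op Z_\nu}(\op v)e^{-is\op Z_\nu}=\op(e^{s\ad Z_\nu}v)$ for $\nu\geq1$. The unitary operators $V(t)=e^{it_1\op Z_1}\cdots e^{it_L\op Z_L}$ therefore satisfy $\partial_\nu V=i(\op v_\nu)V$ on Schwartz functions. By \eqref{cramer},
\begin{align}\label{ibp}
\sum_\nu W_\nu\,\partial_\nu V=i\Delta\,HV.
\end{align}

Let $T=\theta(X-a)\theta(Y-b)$. The operator $(TT^*)^k$ is an alternating product of $L$ functions of $X-a$ and $Y-b$, each equal to $\theta$ or $\theta^2$. By Fourier inversion,
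$$(TT^*)^k=\int_{\R^L}\kappa(t)V(t)\,dt,$$
where $\kappa\in C_c^\infty(\R^L)$ does not depend on $a$ or $b$. Take a smooth $\zeta:\R\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. For $0<\delta\leq1$ put $\kappa_1=\kappa\,\zeta(\Delta/\delta)$. By \eqref{remez} we have $\|\kappa-\kappa_1\|_{L^1}\lesssim\delta^c$. By \eqref{ibp} and an integration by parts, for Schwartz $f$,
$$\Big\|H\int\kappa_1Vf\,dt\Big\|=\Big\|\int\sum_\nu\partial_\nu\Big(\frac{\kappa_1W_\nu}{\Delta}\Big)Vf\,dt\Big\|\lesssim\delta^{-2}\|f\|.$$
Thus $\|\Pi_\Lambda(TT^*)^k\|\lesssim\delta^c+\delta^{-2}\Lambda^{-1}$, and we choose $\delta=\Lambda^{-1/3}$. Finally, Jensen's inequality for the spectral measures of $TT^*$ gives
$$\|\Pi_\Lambda T\|^2=\|\Pi_\Lambda TT^*\Pi_\Lambda\|\leq\|\Pi_\Lambda(TT^*)^k\Pi_\Lambda\|^{1/k},$$
which is bounded by a negative power of $\Lambda$.
\fin

\textbf{Proof of Proposition \ref{Pq}.}

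Choose $\varepsilon_0$ so that the norm in Proposition \ref{Pthin} is at most $\frac1{16}$ when $\varepsilon=\varepsilon_0$. Let $S'$ be what remains of $S$ after the removal of the intervals. Let $g$ be the sum of $\theta(\cdot-a)$ over the integers $a$ within a large fixed distance of those intervals. It has $O(M)$ terms, $0\leq g\leq1$, and $g\geq\frac{15}{16}$ on the removed intervals. By Proposition \ref{Pthin},
\begin{align*}
\|w-g(X)w\|&\leq\tfrac1{16}\|w\|+\|\chi_{S'}(X)\chi_\Sigma(Y)w\|+\T_{S,\Sigma}(w)\\
&\leq\tfrac18\|w\|+\T_{S,\Sigma}(w).
\end{align*}
The function $h$ built in the same way from $\Sigma$ satisfies the same bound for $\|w-h(Y)w\|$. Therefore
$$\|w-g(X)h(Y)w\|\leq\tfrac14\|w\|+2\,\T_{S,\Sigma}(w).$$
By Proposition \ref{Psm}, $\|\Pi_\Lambda g(X)h(Y)\|\lesssim M^2\Lambda^{-\gamma}$, so this norm is at most $\frac14$ if $\Lambda\geq CM^{2/\gamma}$. This gives the required bound for $\|\Pi_\Lambda w\|$.

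If moreover $\Lambda\geq2/(\varepsilon_0\rho)$, then $[-1/\Lambda,1/\Lambda]$ is $(\varepsilon_0,\rho)$-thin. Proposition \ref{Pthin} then yields $\|\chi_{[-1/\Lambda,1/\Lambda]}(X)w\|\leq\frac1{16}\|w\|+\T_{S,\Sigma}(w)$.
\fin

\textbf{Proof of Proposition \ref{Pt}.}

In the quadratic case take $\rho=\varepsilon_0/\lambda$, so that $S$ and $\Sigma$ are $(\varepsilon_0,1/\rho)$-thin. From each set remove the intervals $[a,a+1]$, $a\in\Z$, that meet it in measure greater than $\varepsilon_0\rho/2$. There are $O(\lambda^2)$ of them, and what remains is $(\varepsilon_0,\rho)$-thin. So Proposition \ref{Pq} applies.

Now assume \eqref{sub}. Here we use thinness at unequal scales on the two sides, as in \cite{K2}. Write $\mu=\mu(P)$ and $\mu'=\mu(P')$. By Schur's test, for every measurable $\Omega\subset\R^d$,
\begin{align}\label{schur}
\|\chi_\Omega\,\phi_l(D)\|^2\lesssim\sup\big\{|\Omega\cap B|/|B|:\ B\mbox{ a ball of radius }2^{-l}\big\}.
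\end{align}
Split $\{P\in S\}$ into the part $E_0$ where $|x|\leq1$ and the parts $E_j$ where $2^{j-1}<|x|\leq2^j$. Split $\{P'\in\Sigma\}$ into sets $F_l$ in the same way.

Let $j\geq1$. On a ball of radius $2^{1-l}$ centred in $E_j$, the oscillation of $P$ is $\gtrsim2^{j(m-\mu)-l\mu}$, by \eqref{osc} and homogeneity. So Lemma \ref{dens} and \eqref{schur} give
$$\|\chi_{E_j}\chi_{F_l}(D)\|^2\lesssim\big(\lambda\,2^{l\mu-j(m-\mu)}\big)^{1/m},$$
and this is trivially true for $j=0$. By symmetry the same quantity is $\lesssim(\lambda2^{j\mu'-l(m'-\mu')})^{1/m'}$. Multiplying the two bounds,
$$\|\chi_{E_j}\chi_{F_l}(D)\|^4\lesssim\lambda\,2^{-\sigma(j+l)}.$$
Hence there is $J$ with $2^J\lesssim\lambda^{1/\sigma}$ such that the sum of these operator norms over $\max(j,l)>J$ is at most $\frac18$. The norms of $w$ on $\{|x|>2^J\}$ and of $\widehat w$ on $\{|\xi|>2^J\}$ are then at most $\frac18\|w\|+\T_{S,\Sigma}(w)$, and so
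$$\|w-\phi_J(x)\phi_J(D)w\|\leq\tfrac14\|w\|+2\,\T_{S,\Sigma}(w).$$

We have $\|H\phi_J(x)\phi_J(D)\|\lesssim4^J$. Also $\osc_BP\gtrsim2^{-Jm}$ on every ball $B$ of radius $2^{-J}$. Using Lemma \ref{dens} and \eqref{schur} once more,
$$\|\Pi_\Lambda\phi_J(x)\phi_J(D)\|\lesssim4^J\Lambda^{-1},\qquad\|\chi_{[-1/\Lambda,1/\Lambda]}(X)\phi_J(D)\|^2\lesssim2^J\Lambda^{-1/m}.$$
Both operator norms are at most $\frac14$ when $\Lambda=\lambda^{N_0}$ and $N_0$ is large.
\fin

\section{Annihilation estimate}

From now on we use only homogeneity and tightness. The quantitative results reduce to the next statement.

\begin{theorem}\label{abs}
Suppose that, for all $\lambda\geq2$, every pair with $|S|,|\Sigma|\leq\lambda$ is $\lambda^{N_0}$-tight, where $N_0\geq1$. Then for every such pair and every $f\in L^2(\R^d)$,
$$\|f\|\leq\exp\big(C\lambda^{3N_0+3}\big)\,\T_{S,\Sigma}(f),$$
where $C$ depends only on $m$, $m'$ and $N_0$.
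\end{theorem}

\textbf{Proof of Theorems \ref{MT} and \ref{HD}.}

If $|S|=0$, then $\{P\in S\}$ is a null set and there is nothing to prove. Otherwise we use \eqref{cov} to replace the measures of the two sets by $1$ and $|S|^{m'/m}|\Sigma|$. We then apply Proposition \ref{Pt} and Theorem \ref{abs} with $\lambda=2+|S|^{m'/m}|\Sigma|$.
\fin

We work in polar coordinates adapted to $P$. Almost every $x$ is uniquely $e^r\omega$ with $r\in\R$ and $|P(\omega)|=1$. We have $dx=e^{dr}\,dr\,d\varsigma(\omega)$ for a $\sigma$-finite measure $\varsigma$, where the factor $d$ in the exponent is the dimension. The map
$$\mathcal Jf(r)(\omega)=e^{dr/2}f(e^r\omega)$$
is unitary from $L^2(\R^d)$ onto $L^2(\R;L^2(\varsigma))$, and $\mathcal JU_sf(r)=\mathcal Jf(r+s)$. For $\Omega\subset\R$ we write $\|f\|_\Omega$ for the $L^2$ norm of $\mathcal Jf$ over $\Omega$.

If $S=-S$, then $P(x)\in S$ exactly when $r$ belongs to
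$$A:=\{r:\ e^{mr}\in S\},\qquad\mbox{and}\qquad|S|=2m\int_Ae^{mr}\,dr.$$

\begin{definition}
An interval $I\subset\R$ is light if $|I\cap A|\leq\frac12|I|$, and heavy otherwise.
\end{definition}

The following lemma combines the Remez and Bernstein inequalities, in the spirit of \cite{N} and \cite{K1}.

\begin{lemma}\label{light}
Let $S=-S$ and $\|f\|=1$, and suppose that $\|\Pi_\Lambda f\|\leq\varepsilon$ and $\|\chi_{\R\setminus S}(X)f\|\leq\varepsilon$. If $\Omega$ is a disjoint union of light intervals of length $\ell$, then for every integer $k\geq1$,
$$\|f\|_\Omega\leq3\cdot16^k\varepsilon+\frac{(32\,\ell\Lambda)^k}{k!}.$$
\end{lemma}

The next proposition turns tightness into exponential concentration of the spectrum. It is the step that we use twice.

\begin{proposition}\label{Pdiff}
Let $\|f\|=1$, $R\geq1$, $0<s_0\leq\frac1{2R}$, and let $n\geq1$ be an integer. Suppose that for each $s\in[0,s_0]$ there is an $R$-tight pair $(S_s,\Sigma_s)$ such that
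$$\T_{S_s,\Sigma_s}(U_{\nu s}f)\leq(s_0R/2)^n\quad\mbox{for }\nu=0,\dots,n.$$
Then $\|\Pi_{8R}f\|\leq12\cdot2^{-n}$.
\end{proposition}

For large $n$ this conclusion is impossible.

\begin{proposition}\label{Pend}
Let $(S,\Sigma)$ be $R$-tight with $S=-S$. Let $\ell\geq1$ be such that every interval of length $\ell$ in $[-\frac1m\log R,\infty)$ is light. If $n\geq10^5\ell R$, then no $f$ satisfies
$$\|f\|=1,\qquad\T_{S,\Sigma}(f)\leq2^{-n},\qquad\|\Pi_{8R}f\|\leq12\cdot2^{-n}.$$
\end{proposition}

\textbf{Proof of Theorem \ref{abs}.}

At the cost of doubling $\lambda$, we may assume that $S=-S$ and $\Sigma=-\Sigma$. Put $R=(12\lambda)^{N_0}$, so that $(S,\Sigma)$ is $R$-tight. Splitting at $r=\frac1m\log\lambda$, we get
$$\big|A\cap[-\tfrac1m\log R,\infty)\big|\leq\log R+\log\lambda+\lambda^{-1}\int_Ae^{mr}\,dr\leq\log R+\log\lambda+1.$$
So the hypothesis of Proposition \ref{Pend} holds with $\ell=2(\log R+\log\lambda+1)$.

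Let $n\geq10^5\ell R$ be an integer which also exceeds a large constant depending on $m$, $m'$ and $N_0$. Then $n\geq\lambda$, and we can choose $n\leq C\lambda^{N_0+1}$. It suffices to reach a contradiction from
$$\|f\|=1,\qquad\T_{S,\Sigma}(f)\leq4^{-n^3}.$$

We first obtain a crude bound for the bandwidth. Let $R_1=n^{5N_0}$, and for $0\leq s\leq\frac1{2R_1}$ let
$$S_s=\bigcup_{\nu=0}^{n^3}e^{-m\nu s}S,\qquad\Sigma_s=\bigcup_{\nu=0}^{n^3}e^{m'\nu s}\Sigma.$$
These sets have measure at most $(n^3+1)e^{m'}\lambda\leq n^5$, so they form an $R_1$-tight pair. By \eqref{cov}, $\T_{S_s,\Sigma_s}(U_{\nu s}f)\leq4^{-n^3}$ for $0\leq\nu\leq n^3$. Proposition \ref{Pdiff}, with $R_1$, $\frac1{2R_1}$ and $n^3$ in place of $R$, $s_0$ and $n$, gives
$$\|\Pi_\Lambda f\|\leq12\cdot2^{-n^3},\qquad\Lambda:=8n^{5N_0}.$$

Next we simplify the sets. Partition $\R$ into intervals of length $1/\Lambda$, and let $\Omega$ be the union of the light ones. Lemma \ref{light} with $k=n^2$ gives
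$$\|f\|_\Omega\leq36\cdot16^{n^2}2^{-n^3}+\frac{32^{n^2}}{(n^2)!}\leq2^{-n^2}.$$
Let $A^*$ be the union of the concentric triples $3I$ of the heavy intervals $I$, and let $S^*=\{\pm e^{mr}:r\in A^*\}$. For a heavy interval,
$$\int_{3I}e^{mr}\,dr\leq6e^{2m/\Lambda}\int_{I\cap A}e^{mr}\,dr\leq12\int_{I\cap A}e^{mr}\,dr.$$
Hence $|S^*|\leq12\lambda$. If $r\notin A^*$ and $|s|\leq1/\Lambda$, then $r+s\in\Omega$, and so $\|\chi_{\R\setminus S^*}(X)U_sf\|\leq2^{-n^2}$.

The same construction, applied to $\widehat f$, $P'$ and $\Sigma$, produces a set $\Sigma^*$ with $|\Sigma^*|\leq12\lambda$. The pair $(S^*,\Sigma^*)$ is $R$-tight, and
\begin{align}\label{stable}
\T_{S^*,\Sigma^*}(U_sf)\leq2^{1-n^2}\quad\mbox{for every }|s|\leq1/\Lambda.
\end{align}

Finally, take $s_0=\frac1{n\Lambda}\leq\frac1{2R}$. As $n$ is large,
$$(s_0R/2)^n\geq\big(16n^{5N_0+1}\big)^{-n}\geq2^{1-n^2}.$$
By \eqref{stable}, Proposition \ref{Pdiff} applies with $(S_s,\Sigma_s)=(S^*,\Sigma^*)$ for every $s$. It gives $\|\Pi_{8R}f\|\leq12\cdot2^{-n}$, which contradicts Proposition \ref{Pend}.
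\fin

\begin{remark}\label{gauss}
Let $f=e^{-|x|^2/2}$ and $S=\Sigma=[-\lambda,\lambda]$. The sets $\{Q\in S\}$ and $\{Q'\in\Sigma\}$ contain a ball of radius $c\sqrt\lambda$ about the origin, so $\T_{S,\Sigma}(f)\lesssim e^{-c\lambda}$. Hence Theorem \ref{MT} fails for $N<\frac12$. Nondegeneracy cannot simply be dropped, as $Q=x_1^2$ and $Q'=\xi_2^2$ show.
\end{remark}

\textbf{Proof of Theorem \ref{TI}.}

We may again assume that $S$ and $\Sigma$ are symmetric. Choose $\rho\leq1$ so small that both are $(\varepsilon_0/2,1/\rho)$-thin. Then choose an integer $M$ so that both become $(\varepsilon_0/2,\rho)$-thin after the removal of $[-M/2,M/2]$. Let $R=C(M/\rho)^{N_1}$ be given by Proposition \ref{Pq}. The hypothesis on $S$ implies that $|A\cap[r,r+1]|\to0$ as $r\to+\infty$, so some $\ell$ satisfies the hypothesis of Proposition \ref{Pend}. Fix an integer $n\geq10^5\ell R$.

We have
$$\sup_{a\in\R}\big|(e^{t}S\setminus S)\cap[a,a+1]\big|\to0\quad\mbox{as }t\to0,$$
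and likewise for $\Sigma$. For large $|a|$ the measure is small uniformly in $|t|\leq1$, by hypothesis. For bounded $a$ we use the continuity of dilations in $L^1_{\rm loc}$.

So there is $s_0\in(0,\frac1{2R}]$ such that, for $0\leq s\leq s_0$, the sets
$$S_s=\bigcup_{\nu=0}^ne^{-2\nu s}S,\qquad\Sigma_s=\bigcup_{\nu=0}^ne^{2\nu s}\Sigma$$
satisfy the hypotheses of Proposition \ref{Pq} with the same $\rho$ and $M$. They form an $R$-tight pair. By \eqref{cov} and Propositions \ref{Pdiff} and \ref{Pend}, every $f$ with $\|f\|=1$ has $\T_{S,\Sigma}(f)>(s_0R/2)^n$.
\fin

It remains to prove the three auxiliary results.

\medskip
\textbf{Proof of Lemma \ref{light}.}

Let $I$ be a light interval of length $\ell$, and let $p$ be a scalar polynomial of degree less than $k$. By Chebyshev's inequality, $|p|^2\leq4\ell^{-1}\|p\|^2_{L^2(I\setminus A)}$ on a subset of $I$ of measure at least $\ell/4$. Then \eqref{remez} gives
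$$\|p\|_{L^2(I)}\leq16^k\|p\|_{L^2(I\setminus A)}.$$
Expanding in an orthonormal basis, we get the same inequality for polynomials with values in $L^2(\varsigma)$.

The function $g=\mathcal J(f-\Pi_\Lambda f)$ has spectrum in $[-\Lambda,\Lambda]$. So it is smooth, with $\|g^{(k)}\|_{L^2(\R)}\leq\Lambda^k$. Also $\|g\|_{L^2(\R\setminus A)}\leq2\varepsilon$. Let $p$ be the Taylor polynomial of $g$ of degree $k-1$ at the left endpoint of $I$. The integral form of the remainder and Young's inequality give
$$\|g-p\|_{L^2(I)}\leq\frac{\ell^k}{k!}\|g^{(k)}\|_{L^2(I)}.$$
Therefore
$$\|g\|_{L^2(I)}\leq16^k\|g\|_{L^2(I\setminus A)}+\frac{(32\ell)^k}{k!}\|g^{(k)}\|_{L^2(I)}.$$
We take the $\ell^2$ norm over the intervals that make up $\Omega$, and use $\|f\|_\Omega\leq\varepsilon+\|g\|_{L^2(\Omega)}$.
\fin

\textbf{Proof of Proposition \ref{Pdiff}.}

For $s\in[0,s_0]$ let $w_s=(U_s-1)^nf$. By the binomial theorem, $\T_{S_s,\Sigma_s}(w_s)\leq(s_0R)^n$. Since $|e^{is\tau}-1|\leq s_0R$ for $|\tau|\leq R$, we also have $\|w_s-\Pi_Rw_s\|\leq(s_0R)^n$. Tightness gives $\|w_s\|\leq3(s_0R)^n+\frac12\|w_s\|$, that is,
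\begin{align}\label{ws}
\|w_s\|\leq6(s_0R)^n.
\end{align}

Put $\delta=2s_0R\leq1$, and let $|\tau|>8R$, so that $u:=s_0|\tau|\geq4\delta$. We claim that $|e^{is\tau}-1|\geq\delta$ on at least a quarter of $[0,s_0]$. Indeed, $|e^{iv}-1|\geq\delta$ whenever $\dist(v,2\pi\Z)\geq\pi\delta/3$. If $u\leq\pi$, this holds on more than half of $[0,u]$. If $u>\pi$, it holds on at least two thirds of each interval $[j\pi,(j+1)\pi]$, and those contained in $[0,u]$ cover at least half of it.

By the claim, the spectral theorem and \eqref{ws},
$$\tfrac14\,\delta^{2n}\|\Pi_{8R}f\|^2\leq\frac1{s_0}\int_0^{s_0}\|w_s\|^2\,ds\leq36(s_0R)^{2n}.$$
This is the stated bound.
\fin

\textbf{Proof of Proposition \ref{Pend}.}

Suppose that $f$ exists. The half-line $\Omega=[-\frac1m\log R,\infty)$ is a disjoint union of light intervals of length $\ell$. Apply Lemma \ref{light} with $\Lambda=8R$, $\varepsilon=12\cdot2^{-n}$ and $k=\lceil6000\,\ell R\rceil$. Since $k!\geq(k/e)^k$,
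$$\|f\|_\Omega\leq36\cdot16^k2^{-n}+\Big(\frac{256e\,\ell R}{k}\Big)^k\leq\frac18+\frac18.$$
The complement of $\Omega$ corresponds to $\{|P|<1/R\}$. By tightness, the norm of $f$ there is at most $\frac12+2^{1-n}$. Thus $1=\|f\|\leq\frac34+2^{1-n}$, which is false.
\fin

\begin{thebibliography}{99}
\bibitem{AB} W. O. Amrein and A. M. Berthier, On support properties of $L^p$-functions and their Fourier transforms, \emph{J. Funct. Anal.} 24 (1977), 258--267.
\bibitem{Be} M. Benedicks, On Fourier transforms of functions supported on sets of finite Lebesgue measure, \emph{J. Math. Anal. Appl.} 106 (1985), 180--183.
\bibitem{BD} A. Bonami and B. Demange, A survey on uncertainty principles related to quadratic forms, \emph{Collect. Math.}, Vol. Extra (2006), 1--36.
\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izv.} 7 (1973), 345--356.
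\bibitem{D} B. Demange, Uncertainty principles associated to non-degenerate quadratic forms, \emph{M\'em. Soc. Math. Fr.} 119 (2009).
\bibitem{GJ} S. Ghobber and P. Jaming, Strong annihilating pairs for the Fourier--Bessel transform, \emph{J. Math. Anal. Appl.} 377 (2011), 501--515.
\bibitem{HJ} V. Havin and B. J\"oricke, \emph{The Uncertainty Principle in Harmonic Analysis}, Springer, 1994.
\bibitem{J} P. Jaming, Nazarov's uncertainty principles in higher dimension, \emph{J. Approx. Theory} 149 (2007), 30--41.
\bibitem{K1} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem, \emph{Proc. Amer. Math. Soc.} 129 (2001), 3037--3047.
\bibitem{K2} O. Kovrizhkin, The uncertainty principle for certain densities, \emph{Int. Math. Res. Not.} 2003, no. 17, 933--951.
\bibitem{LS} V. N. Logvinenko and Ju. F. Sereda, Equivalent norms in spaces of entire functions of exponential type, \emph{Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en.} 20 (1974), 102--111.
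\bibitem{N} F. L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, \emph{Algebra i Analiz} 5 (1993), no. 4, 3--66.
\bibitem{RS} F. Ricci and E. M. Stein, Harmonic analysis on nilpotent groups and singular integrals II. Singular kernels supported on submanifolds, \emph{J. Funct. Anal.} 78 (1988), 56--84.
\bibitem{SVW} C. Shubin, R. Vakilian and T. Wolff, Some harmonic analysis questions suggested by Anderson--Bernoulli models, \emph{Geom. Funct. Anal.} 8 (1998), 932--964.
\end{thebibliography}

\end{document}
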